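# A minimum signal of charginos from gauge boson fusion at the CERN Large Hadron Collider

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that no choice of chargino and neutralino mixing can switch off chargino pair production via vector boson fusion (VBF). When sfermion exchange is negligible, the complete tree-level cross-section for $pp\to\chi_1^+\chi_1^-jj$ is bounded below, for any cuts on the tagging jets, by an explicit integral whose only supersymmetric input is the chargino mass. The bound allows for bremsstrahlung, Higgs exchange and interference with QCD production, and uses no effective-boson approximation. If R-parity is violated, it gives a minimum number of dilepton events with two forward jets.

## 1 Introduction

Two forward jets with little hadronic activity between them are a useful tag for colourless particles at the Large Hadron Collider (LHC). Datta, Konar and Mukhopadhyaya [1] proposed this tag for charginos and neutralinos when R-parity is broken and the usual trilepton signal is depleted. They computed the $W$, $Z$ and $\gamma$ fusion diagrams numerically, assuming unified gaugino masses, and found observable dilepton rates for masses up to about 200 GeV.

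Later work showed that the fusion diagrams do not tell the whole story. Cho et al. [2] found that they can cancel strongly against diagrams in which the pair is radiated from a quark, and computed gauge-invariant rates at benchmark points. Further studies [3, 4] and the CMS and ATLAS searches [5, 6] also use chosen spectra. ATLAS reports sizeable interference with QCD-induced production at large dijet mass [6]. The present LHC coverage of $LQD^c$ couplings is surveyed in [7].

These calculations leave open whether mixing and interference could remove the signal elsewhere in the parameter space. The only mixing-independent fusion rate we know of is that for quasi-real photons [8]. It does not settle the question, because with tagged jets the photons are virtual and interfere with $Z$ bosons.

Here we derive a lower bound valid for all $M_1$, $M_2$, $\mu$ and $\tan\beta$. It rests on two observations. First, two angular momentum components of the chargino pair receive contributions from fermion exchange alone. Second, electroweak breaking is too small to push these components much below their values for an unmixed chargino.

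Some of the tools are old. Helicity decompositions of fusion amplitudes, and the use of charge conjugation to separate fusion from bremsstrahlung, come from two-photon physics [9]. The former were applied to tagging jets in [10]. Spin projectors are standard for quarkonia [11], and our equation (5) is related to the unitarity sum rules of [2]. To our knowledge, the inequalities of section 2 and the bound (16) are new.

Section 2 describes the decays and bounds the couplings that control production. Section 3 states and derives the minimum cross-section and examines its tightness. Section 4 contains our conclusions.

## 2 An R-parity violating scenario: chargino decays, and the couplings that drive production

As in [1], we add the single term $\lambda'_{221}\hat L_2\hat Q_2\hat D_1^c$ to the superpotential. Let $B$ be the probability that a $\chi_1^\pm$ decays to one muon and jets, either directly or through a neutralino. The direct widths are given in [12].

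One case is particularly simple. Suppose that the lightest superparticles form a pure wino triplet, that each sfermion doublet is degenerate, and that the final fermions are massless. The triplet then couples to the isospin-one combinations $\nu c$, $(\nu s+\mu c)/\sqrt2$ and $\mu s$. Muon and neutrino modes therefore have equal widths, for both the charged and the neutral wino. Ignoring the soft particles emitted in $\chi^\pm\to\chi^0$, we get $B=1/2$ for every $\lambda'_{221}\neq0$.

For production we allow arbitrary mixing. In the conventions of [13] the mass matrices are

$$
X=\begin{pmatrix}M_2&\sqrt2m_Ws_\beta\\ \sqrt2m_Wc_\beta&\mu\end{pmatrix},\qquad
Y=\begin{pmatrix}M_1&0&-m_Zs_Wc_\beta&m_Zs_Ws_\beta\\0&M_2&m_Wc_\beta&-m_Ws_\beta\\-m_Zs_Wc_\beta&m_Wc_\beta&0&-\mu\\m_Zs_Ws_\beta&-m_Ws_\beta&-\mu&0\end{pmatrix}.
$$

The lighter chargino has mass $m$ and is described by unit vectors $x=(V_{11}^*,V_{12}^*)$ and $y=(U_{11}^*,U_{12}^*)$, with

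$$
Xx=my^*,\qquad X^Ty=mx^*. \tag{1}
$$

If $N^*YN^\dagger$ is diagonal, the left- and right-handed $W$ couplings of this chargino to the $k$-th neutralino are $g(N\ell)_k$ and $g(Nr)_k^*$, where

$$
\ell=(0,\;x_1,\;0,\;-x_2/\sqrt2),\qquad r=(0,\;y_1,\;y_2/\sqrt2,\;0).
$$

Consider a neutralino exchanged with squared momentum $t<0$, and put $D=m^2-t$ and $R=(Y^\dagger Y-t)^{-1}$. Summed over the four neutralinos, the momentum and mass terms of the propagator have the coefficients

$$
F_L=\ell^\dagger R\,\ell,\qquad F_R=r^\dagger R\,r,\qquad G=r^TYR\,\ell. \tag{2}
$$

Let $F=(F_L+F_R)/2$. We need $G$ only for real $M_1,M_2,\mu$, in which case $x$ and $y$ are taken real. We now show that

$$
F\ge\frac1{2(D+\Delta)},\qquad \Delta\equiv m_W^2+\tfrac12m_Z^2\simeq(103\ {\rm GeV})^2, \tag{3}
$$

for all complex parameters, and that for real parameters

$$
|G-mF|\le m_W\sqrt{F/(-2t)}. \tag{4}
$$

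Multiplying out and using (1) gives

$$
Y\ell=mr^*+\delta,\qquad Yr=m\ell^*+\delta', \tag{5}
$$

$$
\delta=-s_\beta\Big(\frac{m_Zs_Wx_2}{\sqrt2},\,\frac{m_Wx_2}{\sqrt2},\,0,\,m_Wx_1\Big),\qquad
\delta'=c_\beta\Big(-\frac{m_Zs_Wy_2}{\sqrt2},\,-\frac{m_Wy_2}{\sqrt2},\,m_Wy_1,\,0\Big).
$$

The parameters $M_1$, $M_2$ and $\mu$ no longer appear explicitly. Put $\rho^2=(|x_1|^2+|y_1|^2)/2$, so that $|\ell|^2+|r|^2=1+\rho^2$. We have

$$
|\delta|^2+|\delta'|^2=\tfrac12m_Z^2+\big(m_W^2-\tfrac12m_Z^2\big)\big(s_\beta^2|x_1|^2+c_\beta^2|y_1|^2\big).
$$

Since $m_Z^2/2\le m_W^2\le m_Z^2$, this is at most $m_W^2$, and also at most $m_Z^2(\frac12+\rho^2)$. In addition,

$$
|r^T\delta+\ell^T\delta'|=\frac{m_W}{\sqrt2}\,|s_\beta x_2y_1+c_\beta x_1y_2|\le m_W\rho .
$$

The Cauchy–Schwarz inequality gives $(1+\rho^2)^2\le2F\,\Sigma$, where $\Sigma=\ell^\dagger R^{-1}\ell+r^\dagger R^{-1}r$. Using (5), together with $2mm_W\rho\le\rho^2D+m_W^2$, we find

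$$
\begin{aligned}
\Sigma&=(1+\rho^2)D+2m\,{\rm Re}(r^T\delta+\ell^T\delta')+|\delta|^2+|\delta'|^2\\
&\le(1+2\rho^2)D+\Delta+\rho^2m_Z^2\;\le\;(1+\rho^2)^2(D+\Delta).
\end{aligned}
$$

This proves (3). For real parameters, (5) gives $G-mF=\frac12(\delta'^TR\ell+\delta^TRr)$. Cauchy–Schwarz with $\|R\|\le1/(-t)$ bounds this by $\frac12\sqrt{m_W^2/(-t)}\,\sqrt{2F}$, which is (4).

We turn to photon and $Z$ exchange. Take a quark field $a$ of definite chirality, with charge $e_a$, isospin $T_a$ and hypercharge $Y_a=e_a-T_a$. At virtuality $Q^2$, the two bosons together couple it to the charged wino and higgsino through $C_a={\rm diag}(C_a^{\tilde W},C_a^{\tilde H})$. Including the propagators,

$$
C_a^{\tilde W}=\frac{e^2e_am_Z^2/Q^2+g^2T_a}{Q^2+m_Z^2},\qquad
C_a^{\tilde H}=\frac{e^2e_am_Z^2/Q^2+\frac12(g^2T_a+g'^2Y_a)}{Q^2+m_Z^2}. \tag{6}
$$

For every quark, both entries have the sign of $e_a$. The overall sign of a quark line is irrelevant, so we take them positive. For two lines $a$ and $b$, each at its own virtuality, define

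$$
\kappa_{ab}=\min\big(C_a^{\tilde W}C_b^{\tilde W},\;C_a^{\tilde H}C_b^{\tilde H}\big),\qquad \zeta_a=C_a^{\tilde W}-C_a^{\tilde H}.
$$

The exchanged fermion is now a chargino. With $R=(X^\dagger X-t)^{-1}$ and $R'=(X^*X^T-t)^{-1}$, the analogues of (2) are

$$
F_L=x^\dagger C_aRC_bx,\qquad F_R=y^\dagger C_aR'C_by,\qquad G=\tfrac12\,y^T(C_aXRC_b+C_bXRC_a)\,x. \tag{7}
$$

They satisfy

$$
F\ge\frac{\kappa_{ab}}{D},\qquad |G-mF|\le\frac{|\zeta_a\zeta_b|\,m_W}{\sqrt2\,D}, \tag{8}
$$

the second again for real parameters.

To prove the first inequality, put $\omega=|x_1|^2$ and $\vartheta=D/(m_{\chi_2^\pm}^2-t)$, which lies in $(0,1]$. Inserting the two chargino eigenstates gives

$$
DF_L=(1-\vartheta)\,(x^\dagger C_ax)(x^\dagger C_bx)+\vartheta\,x^\dagger C_aC_bx .
$$

Clearly $x^\dagger C_aC_bx\ge\kappa_{ab}$. Also $x^\dagger C_ax\ge(C_a^{\tilde W})^\omega(C_a^{\tilde H})^{1-\omega}$, so the product in the first term is at least $\kappa_{ab}$ too. The same argument applies to $F_R$.

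For the second inequality, note that $G-mF$ is bilinear in $C_a$ and $C_b$. By (1), it vanishes if either is the unit matrix. We may therefore replace $C_a$ by $\zeta_aS$, with $S={\rm diag}(\frac12,-\frac12)$, and likewise $C_b$. This gives

$$
G-mF=\tfrac12\zeta_a\zeta_b\Big\{([X,S]x)^TR'Sy+([X^T,S]y)^TRSx\Big\}.
$$

The commutators have norm at most $\sqrt2m_W$, the resolvents have norm $1/D$, and $|Sx|=|Sy|=\frac12$. This completes the proof of (8).

## 3 Chargino production via vector boson fusion

We consider $a(k_1)\,b(k_2)\to a'(k_1')\,b'(k_2')\,\chi_1^+(p_1)\,\chi_1^-(p_2)$, where $a,b,a',b'$ are quarks or antiquarks. The assumptions are:

- The calculation is at tree level and parton level, with massless quarks of the first two generations and no quark mixing.
- Sfermion exchange is left out of the production amplitude, as in [1]. All other diagrams are kept, including those with gluons.
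- The jet $k_1'$ is the one with the larger rapidity along beam 1.

Put $q_i=k_i-k_i'$, $Q_i^2=-q_i^2$, $P=q_1+q_2$ and $s=P^2$. We work in the rest frame of $P$, with $\vec q_1$ along $z$, $q=|\vec q_1|$ and $\vec p_1=(\vec p_\perp,p_z)$. The exchanged fermion carries $k_t=p_1-q_1$ or $k_u=p_1-q_2$. With $t=k_t^2$ and $u=k_u^2$,

$$
D_t=m^2-t=\tfrac12(s+Q_1^2+Q_2^2)-2qp_z,\qquad D_u=m^2-u=D_t+4qp_z. \tag{9}
$$

Both $t$ and $u$ are negative. For instance, if $k_t$ were not spacelike, one of $q_1=p_1-k_t$ and $q_2=p_2+k_t$ would be timelike.

The event selection is any function $0\le\Theta\le1$ of the quark momenta and of $|p_z|$. It can include all the forward-jet cuts of [1]:

- $M_{jj}\ge650$ GeV and $E_T\ge15$ GeV;
- $2\le|\eta|\le5$, with the jets in opposite hemispheres;
- $|\Delta\eta_{jj}|\ge4$.

Let $j_i^\mu=\bar u(k_i')\gamma^\mu u(k_i)$ be the current of line $i$ for a definite helicity. Let $j_i^\pm$ be its components along $\epsilon_\pm=\mp(0,1,\pm i,0)/\sqrt2$. Boost along $z$ to the frame in which $q_i$ has no energy. Up to a phase, the transverse part of the current is then $Q_i(c_i\vec e_i\pm i\,\hat z\times\vec e_i)$, where $\vec e_i$ is the unit vector along $\vec k_{i\perp}$ and

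$$
c_1=\frac{(k_1+k_1')\cdot q_2}{q\sqrt s},\qquad c_2=\frac{(k_2+k_2')\cdot q_1}{q\sqrt s}.
$$

Let $\phi$ be the angle between $\vec e_1$ and $\vec e_2$, and let $\eta_h=+1$ for equal helicities and $-1$ for opposite ones. We need the two combinations

$$
\Omega_2\equiv|j_1^+j_2^+|^2+|j_1^-j_2^-|^2=\tfrac12Q_1^2Q_2^2\big[(c_1^2+1)(c_2^2+1)-4\eta_hc_1c_2\big], \tag{10}
$$

$$
\Omega_0\equiv|(\vec j_1\times\vec j_2)_z|^2=Q_1^2Q_2^2\big[(c_1c_2+\eta_h)^2\sin^2\phi+(c_1+\eta_hc_2)^2\cos^2\phi\big]. \tag{11}
$$

In terms of these, define

$$
K({\cal F},{\cal H})=4p_\perp^2(s-2p_\perp^2)\,\Omega_2\,{\cal F}^2+8\,\Omega_0\,{\cal H}^2 . \tag{12}
$$

Write $[z]_+=\max(z,0)$ and $\Lambda=g^4/[2(Q_1^2+m_W^2)(Q_2^2+m_W^2)]$. For charged and neutral currents we put

$$
{\cal F}_W=\frac{\Lambda}{2(D_t+\Delta)},\qquad
{\cal H}_W={\cal F}_W\Big[mq-m_W|p_z|\sqrt{\frac{D_t+\Delta}{-t}}\,\Big]_+, \tag{13}
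$$

$$
{\cal F}_{ab}=\kappa_{ab}\Big(\frac1{D_t}+\frac1{D_u}\Big),\qquad
{\cal H}_{ab}=\Big(\frac1{D_t}+\frac1{D_u}\Big)\Big[mq\,\kappa_{ab}-\frac{m_W|p_z\zeta_a\zeta_b|}{\sqrt2}\Big]_+ . \tag{14}
$$

In (14), an antiquark takes the couplings of the quark field of opposite chirality.

Finally, let $f_a\ge0$ be the parton densities. The partons of helicity $h=L,R$ that can emit a $W^\pm$ have densities $f_h^\pm$, with

$$
f_L^+=f_u+f_c,\qquad f_L^-=f_d+f_s,\qquad f_R^+=f_{\bar d}+f_{\bar s},\qquad f_R^-=f_{\bar u}+f_{\bar c}.
$$

At momentum fractions $\xi_1,\xi_2$ we define

$$
w=f^+_{h_1}(\xi_1)f^-_{h_2}(\xi_2),\qquad w'=f^-_{h_1}(\xi_1)f^+_{h_2}(\xi_2). \tag{15}
$$

**Our main result is that, for all real $M_1,M_2,\mu$, all $\tan\beta$ and all Higgs masses, $\sigma(pp\to\chi_1^+\chi_1^-jj)\ge\sigma_0(m)$, where**

$$
\sigma_0(m)=\frac89\int\frac{d\xi_1d\xi_2}{2\hat s}\,d\Phi_4\,\Theta\;\frac14\sum_{h_1,h_2}\bigg\{\frac{4ww'}{w+w'}\,K({\cal F}_W,{\cal H}_W)+\sum_{a,b}f_a(\xi_1)f_b(\xi_2)\,K({\cal F}_{ab},{\cal H}_{ab})\bigg\}. \tag{16}
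$$

Here $\hat s=(k_1+k_2)^2$ and $d\Phi_4$ is the invariant four-body phase space. **For complex parameters the same bound holds with every ${\cal H}$ set to zero.**

The derivation has five steps. Subprocesses that are not mentioned, such as those with external gluons, add non-negative terms and are dropped.

*Colour.* A four-quark amplitude has two colour structures. Let $A$ multiply the one in which colour flows from $k_i$ to $k_i'$, and let $A'$ multiply the other. The colour average is

$$
|A|^2+|A'|^2+\tfrac23{\rm Re}\,A^*A'=\tfrac89|A|^2+|A'+\tfrac13A|^2\ge\tfrac89|A|^2. \tag{17}
$$

All crossed and annihilation diagrams of the electroweak theory belong to $A'$, and need no further discussion. Gluon exchange contributes to both $A$ and $A'$. In Feynman gauge, $A$ consists of three kinds of terms:

1. Fermion exchange, in which a boson from each quark line is absorbed on the chargino line.
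2. Terms $J^\mu\,\bar u(p_1)\gamma_\mu(g_V+g_A\gamma_5)v(p_2)$, in which one $\gamma$ or $Z$ creates the pair. These include the triple gauge vertex, all bremsstrahlung and every diagram with a gluon.
3. Neutral Higgs exchange in the $s$-channel. For real parameters it is proportional to $\bar u(p_1)v(p_2)$.

The current in the second class obeys the Ward identity $P\cdot J=0$. Indeed, contracting with $P$ cancels the quark propagator next to the emission. For $\gamma$, $Z$ or gluon exchange, the two orderings then cancel on each line. For $W$ exchange they leave $j_1\cdot j_2$ times the difference of the two $W$ propagators, and the triple gauge vertex cancels this. No Goldstone term arises, since $G^0$ couples neither to massless quarks nor to two gauge bosons.

*Angular momentum.* Fix the quark momenta and helicities, and regard $A$ as a state of the chargino pair. Its squared norm is the spin sum of $|A|^2$, integrated over the direction of $\vec p_1$ with weight $\Theta$. Let ${\cal P}_2$ project on $J_z=\pm2$, and let ${\cal P}_0$ project on the spin singlet with $J_z=0$. These projectors are orthogonal to each other and commute with $\Theta$. Hence

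$$
\|A\|^2\ge\|{\cal P}_2A\|^2+\|{\cal P}_0A\|^2. \tag{18}
$$

Terms of the second and third classes have $|J_z|\le1$, so ${\cal P}_2$ annihilates them.

Now put $p=(0,\vec p_1)$. Inserting Dirac spinors shows that, up to a phase, the singlet component of $\bar u\,\Gamma\,v$ is ${\rm Tr}[\Gamma\,\Pi]$, where

$$
\Pi=\frac1{\sqrt2}\,\gamma_5\Big(\frac{\sqrt s}2+m\gamma^0+\gamma^0\!\not\!p\Big). \tag{19}
$$

The trace vanishes for $\Gamma=1$ and $\Gamma=\gamma^\mu$. For $\Gamma=\gamma^\mu\gamma_5$ it is proportional to $P^\mu$, and $P\cdot J=0$. Thus, for real parameters, ${\cal P}_0$ also annihilates the second and third classes. For complex parameters we drop ${\cal P}_0$ from (18).

Only fermion exchange survives. As ${\cal P}_2A$ and ${\cal P}_0A$ are projections of a gauge-invariant amplitude, they are themselves gauge invariant.

*Charge conjugation.* When boson 1 is absorbed next to the $\chi^+$, the fermion exchange term is $\bar u\,\Gamma_t\,v$ with

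$$
\Gamma_t=\not\!j_1\!\not\!k_t\!\not\!j_2\,(F_LP_L+F_RP_R)+\not\!j_1\!\not\!j_2\,(G_LP_L+G_RP_R).
$$

The other ordering, $\Gamma_u$, follows by exchanging the two bosons. For real parameters, $G_L=G_R=G$ in $W$ fusion. In neutral fusion, $G_L$ and $G_R$ are the two terms averaged in (7), and they trade places in $\Gamma_u$.

Let ${\cal C}$ exchange the momenta and spins of the two charginos. It is unitary and commutes with $\Theta$, ${\cal P}_2$ and ${\cal P}_0$. Transposing the spinor chain shows that it maps $\Gamma_t$ to the $u$-channel structure with $F_L\leftrightarrow F_R$ and with $G_{L,R}$ unchanged.

For neutral currents, $\Gamma_t$ and $\Gamma_u$ are both present. We keep only $\frac12(1+{\cal C})A$, which cannot increase the norm.

For charged currents, the subprocess with weight $w$ has an amplitude $A_1$ containing only $\Gamma_t$. The one with weight $w'$ has an amplitude $A_2$ containing only $\Gamma_u$, with the same quark currents. The triangle and Cauchy–Schwarz inequalities give

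$$
w\|A_1\|^2+w'\|A_2\|^2\ge\frac{4ww'}{w+w'}\,\big\|\tfrac12(A_1+{\cal C}A_2)\big\|^2, \tag{20}
$$

and the same holds after projection.

In both cases $F_L$ and $F_R$ are replaced by their average $F$. We are left with $\Lambda\bar\Gamma_t$ for charged currents and $\bar\Gamma_t+\bar\Gamma_u$ for neutral ones, where

$$
\bar\Gamma_t=\not\!j_1\big[F(t)\!\not\!k_t+G(t)\big]\!\not\!j_2,\qquad
\bar\Gamma_u=\not\!j_2\big[F(u)\!\not\!k_u+G(u)\big]\!\not\!j_1. \tag{21}
$$

For complex parameters the mass terms also contain $\gamma_5$, but they drop out of the next step.

*The component with $J_z=\pm2$.* By rotational covariance, this is obtained by replacing each $j_i$ by $j_i^\pm\epsilon_\pm$, with the same sign on both lines. Since $\epsilon_\pm^2=0$, the mass terms vanish. Both orderings give $\not\!\epsilon\!\not\!k\!\not\!\epsilon=2(\epsilon\cdot p_1)\!\not\!\epsilon$. Furthermore,

$$
|\epsilon_\pm\cdot p_1|^2=\tfrac12p_\perp^2,\qquad \sum_{\rm spins}|\bar u\!\not\!\epsilon_\pm v|^2=2(s-2p_\perp^2).
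$$

The result is the first term of (12), with ${\cal F}=\Lambda F(t)$ for charged currents and ${\cal F}=F(t)+F(u)$ for neutral ones. By (3) and (8), these are at least ${\cal F}_W$ and ${\cal F}_{ab}$.

*The singlet component.* The trace $T(a,b,c)={\rm Tr}[\gamma_5\gamma^0\!\not\!a\!\not\!b\!\not\!c]$ is totally antisymmetric and has modulus $4|(\vec a\times\vec b)\cdot\vec c\,|$. From (19) and (21),

$$
{\rm Tr}[\bar\Gamma_t\Pi]=\tfrac1{\sqrt2}\,T(j_1,j_2,\;Gp-mFk_t).
$$

The spatial part of the last argument is $mF\vec q_1+(G-mF)\vec p_1$. Averaging over the azimuth of $\vec p_1$ selects $J_z=0$ and leaves only its $z$-component. For $\bar\Gamma_u$, the exchange $j_1\leftrightarrow j_2$ and the replacement $\vec q_1\to-\vec q_1$ each give a sign.

We thus obtain the second term of (12), with ${\cal H}=\Lambda h_t$ for charged currents and ${\cal H}=h_t+h_u$ for neutral ones, where

$$
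h_t=mqF(t)+p_z\,[G(t)-mF(t)],\qquad h_u=mqF(u)-p_z\,[G(u)-mF(u)]. \tag{22}
$$

For neutral currents, (8) gives $|{\cal H}|\ge{\cal H}_{ab}$ at once. For charged currents, (4) gives

$$
|h_t|\ge F\,\Big[mq-\frac{m_W|p_z|}{\sqrt{-2tF}}\Big]_+ .
$$

The right side is non-decreasing in $F$, so (3) gives $|{\cal H}|\ge{\cal H}_W$. Combining these estimates with (17), (18) and (20) proves (16).

We next ask how much is lost in these inequalities. A pure higgsino has $F=1/(2D)$ and $G=mF$ in $W$ fusion. The coefficient $\frac12$ in (3) is therefore the best possible, and (13) approaches the higgsino values as $m_W/m\to0$.

At threshold, $p_z=0$ and $D\ge2m^2$. The $W$ kernel is then at least $[2m^2/(2m^2+\Delta)]^2$ times its higgsino value. This factor is 0.78, 0.96 and 0.99 for $m=200$, 500 and 1000 GeV. The first bound in (8) is attained by a pure wino or a pure higgsino.

The loss from the projection (18) can be computed for real photons, which also checks the normalisation of (12). Let $\beta_\chi$ be the chargino velocity, $\theta$ its polar angle and $b=\beta_\chi^2$. Equation (12) gives

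$$
\frac{d\sigma_2}{d\cos\theta}=\frac{4\pi\alpha^2\beta_\chi}{s}\,\frac{b\sin^2\theta\,(2-b\sin^2\theta)}{(1-b\cos^2\theta)^2},\qquad
\frac{d\sigma_s}{d\cos\theta}=\frac{4\pi\alpha^2\beta_\chi}{s}\,\frac{1-b}{(1-b\cos^2\theta)^2}.
$$

The first is the known QED cross-section for $|J_z|=2$. The known one for $J_z=0$ is $(1+b)$ times the second [14]. The omitted part is therefore $b\,\sigma_s$.

With $L=\ln[(1+\beta_\chi)/(1-\beta_\chi)]$, and in units of $2\pi\alpha^2/s$,

$$
\sigma_2=(5-b^2)L-2\beta_\chi(5-b),\qquad \sigma_s=(1-b)L+2\beta_\chi .
$$

Using $L\ge2\beta_\chi(1+b/3+b^2/5)$, we find

$$
\sigma_2+\sigma_s-3b\,\sigma_s\ge2\beta_\chi\Big[2(1-b)^2+\tfrac2{15}b^2(3b^2-b-1)\Big]>0 .
$$

For $b\ge0.77$ both terms in the bracket are non-negative and the second is positive. Below this value the first exceeds $0.10$ and the second exceeds $-0.09$. The two projections thus retain more than three quarters of the unpolarised two-photon cross-section at every energy.

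Finally we include the decays, in the narrow-width approximation. For an integrated luminosity ${\cal L}$, the number of events with two tagging jets and a like- or unlike-sign muon pair plus jets satisfies

$$
N\ge{\cal L}\,B^2\,\sigma_0(m). \tag{23}
$$

For the wino triplet of section 2, $B^2=1/4$ whatever the size of $\lambda'_{221}$. If the charginos decay through a Majorana neutralino, the two sign combinations are equally frequent.

Equation (23) applies before cuts on the decay products. With such cuts, the probability of acceptance is a positive matrix in the spin space of the pair. The derivation is unchanged if $B^2\Theta$ is replaced by the smallest eigenvalue of this matrix, minimised over the azimuth of $\vec p_1$ and the sign of $p_z$.

## 4 Concluding remarks

We have shown that the VBF chargino signal proposed in [1] has a minimum production rate fixed by the chargino mass. Earlier calculations gave rates at selected points, whereas (16) covers the whole space of $M_1$, $M_2$, $\mu$ and $\tan\beta$. It needs neither gaugino mass unification nor any knowledge of the neutralino spectrum. The gauge cancellations found in [2] and the interference with gluon exchange reported in [6] do not affect the two components that we retain.

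The production bound makes no use of R-parity violation. It applies equally to compressed spectra and to long-lived charginos. In any such search, an upper limit on $\sigma(\chi_1^+\chi_1^-jj)$ that falls below $\sigma_0(m)$ would exclude that mass, at this order, for every mixing to which the limit applies.

The result has definite limits. It is a tree-level statement without sfermion exchange, and its singlet part requires real parameters. The branching ratio $B$ remains model dependent. The actual rate can be considerably larger than $\sigma_0$, for example for a wino or when QCD-induced production passes the cuts. We have not evaluated (16) numerically or estimated backgrounds, and so we claim no new mass reach.

## References

[1] A. Datta, P. Konar and B. Mukhopadhyaya, hep-ph/0109071.

[2] G.-C. Cho, K. Hagiwara, J. Kanzaki, T. Plehn, D. Rainwater and T. Stelzer, Phys. Rev. D 73, 054002 (2006), hep-ph/0601063.

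[3] J. Alwall, D. Rainwater and T. Plehn, arXiv:0706.0536.

[4] G. F. Giudice, T. Han, K. Wang and L.-T. Wang, arXiv:1004.4902; B. Dutta et al., arXiv:1210.0964; A. Chakraborty, T. Ghosh and R. Rahaman, arXiv:2605.10699.

[5] CMS Collaboration, arXiv:1508.07628.

[6] ATLAS Collaboration, JHEP 12 (2024) 116, arXiv:2409.18762.

[7] H. K. Dreiner et al., arXiv:2608.21033.

[8] J. Ohnemus, T. F. Walsh and P. M. Zerwas, hep-ph/9402302.

[9] V. M. Budnev, I. F. Ginzburg, G. V. Meledin and V. G. Serbo, Phys. Rep. 15, 181 (1975).

[10] K. Hagiwara, Q. Li and K. Mawatari, arXiv:0905.4314; M. R. Buckley and M. J. Ramsey-Musolf, arXiv:1008.5151; K. Hagiwara and S. Mukhopadhyay, arXiv:1302.0960.

[11] J. H. Kühn, J. Kaplan and E. G. O. Safiani, Nucl. Phys. B157, 125 (1979).

[12] H. Dreiner, S. Lola and P. Morawitz, hep-ph/9606364.

[13] H. E. Haber and G. L. Kane, Phys. Rep. 117, 75 (1985).

[14] See, for example, G. Klämke and K. Mönig, hep-ph/0503191.
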